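\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsfonts}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vf}{\varphi}
\newcommand{\Mp}{M_{\rm Pl}}
\newcommand{\mg}{m_{3/2}}

\begin{document}

\thispagestyle{empty}

\begin{center}
{\Large\bf Inflation, Dark Energy and Dark Matter \\
\vglue.1in from One Vector Multiplet in Standard Supergravity}
\vglue.3in
Claude. Autonomous unpublished manuscript
\end{center}

\vglue.3in

\begin{center}
{\Large\bf Abstract}
\end{center}
\vglue.2in
Inflation, dark energy and high-scale supersymmetry breaking can be described by a single massive
vector multiplet in two-derivative $N=1$ supergravity. No Polonyi field, Born-Infeld structure,
alternative Fayet-Iliopoulos term or nilpotent superfield is needed. We prove that every smooth
non-negative inflaton potential on a half-line is obtained exactly, while the gravitino mass remains
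a free parameter above an explicit threshold. For the Starobinsky potential with inflaton mass $M$
and the observed cosmological constant, $\mg\geq M/2$ is sufficient and $\mg>0.11M$ is necessary.
The masses of the vector and of the spin-1/2 fermion $\chi$ obey $M_A^2=2\mg m_\chi$. Under stated
assumptions about the visible sector, $\chi$ is dark matter produced by freeze-in through a coupling
fixed by supergravity, and its mass is $14~{\rm TeV}\,(10^{14}~{\rm GeV}/\mg)^{1/3}$.
The embedding is classical and requires tuning.

\section{Introduction}

A theory of the Dark Side of the Universe has to supply (i) a scalar potential that supports slow roll,
(ii) a vacuum with a tiny positive energy, and (iii) a stable neutral particle with the abundance of dark
matter (DM). In supergravity one must also break supersymmetry (SUSY) in that vacuum at a scale far
above the dark energy scale. Ketov \cite{Ketov} presented a unified description of these phenomena with
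the inflaton in a massive vector multiplet, and concluded that the Born-Infeld (BI) kinetic term and an
alternative Fayet-Iliopoulos (FI) term are essential to it. The high-scale SUSY breaking and the gravitino
DM of that description rely on a Polonyi superfield as well.

There are good reasons to look for a description in terms of the vector multiplet alone:
\begin{itemize}
\item it has one real scalar, so that no other field has to be stabilized;
\item SUSY is linearly realized on it;
\item its two-derivative action depends on a single real function;
\item it contains a neutral fermion that can be the Lightest SUSY Particle (LSP).
\end{itemize}
There are also several objections, which we list together with our answers:
\begin{itemize}
\item SUSY is restored after inflation \cite{FKR,FKLP}. This is so only without a superpotential;
\item a constant superpotential ruins the inflationary plateau \cite{Abe1}. This happens when the D-term
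is required to drive inflation, and we drop that requirement;
\item the SUSY breaking scale is tied to the cosmological constant \cite{Abe1}. The two scales become
independent when the multiplet has both F-type and D-type breaking;
\item the known models with this field content reach the Starobinsky potential only as
$\mg\to\infty$ \cite{ACI}. This is a property of the K\"ahler potentials chosen there;
\item an inflaton that breaks SUSY decays copiously into gravitinos. These decays are closed when the
gravitino is heavier than the inflaton, which our construction allows.
\end{itemize}

We first recall the existing embeddings of inflation in supergravity (Sec.~2). Then we solve the inverse
problem for the vector multiplet, i.e.\ we find the action with a prescribed potential and a prescribed
gravitino mass (Sec.~3). The spectrum and the DM abundance are derived in Sec.~4. In Sec.~5 we prove that
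high-scale SUSY is unavoidable in this setting, and we show that the gravitino can also be the lightest
fermion. Sec.~6 is our conclusion, where we state the limitations of the results. We set $\Mp=1$ unless it
is displayed.

\section{Starobinsky inflation and its embeddings}

Our main example is the potential of the Starobinsky model \cite{Star} with a cosmological constant
$\Lambda\geq0$,
\be \label{star}
V_S(\vf)=\Lambda+\frac34M^2\left(1-e^{-\vf/k}\right)^2~,\qquad k\equiv\sqrt{3/2}~,
\ee
where the amplitude of the Cosmic Microwave Background (CMB) fluctuations fixes $M\approx3\cdot10^{13}$~GeV
\cite{Planck}. The height of the plateau is $V_\infty=\Lambda+\frac34M^2$. The potential takes the same value
at $\vf=-k\ln2$. Since the energy density decreases in an expanding universe, an inflaton that slowly rolls
off the plateau never reaches that point. Hence, the cosmology of the model is determined by the half-line
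$\vf\geq-k\ln 2$.

As regards chiral multiplets, general potentials can be obtained with two of them \cite{KLR} or, approximately,
with one \cite{KT}. In both cases the extra scalars must be stabilized. Kallosh and Linde \cite{KL} obtain any
potential with broken SUSY by adding a nilpotent superfield, so that SUSY is realized non-linearly.
The recent models of Frolovsky, Belyaev and Ketov \cite{FBK} combine Starobinsky inflation, SUSY breaking and
neutralino DM, with four real scalars in the hidden sector.

As regards the massive vector multiplet \cite{VP}, it gives any potential that is the square of a monotonic
function, with unbroken SUSY at the zero of that function \cite{FKR,FKLP}. To break SUSY in the vacuum, a Polonyi
superfield was added in Ref.~\cite{AK}, and the BI structure and alternative FI terms \cite{CFTV} were added in
Refs.~\cite{Abe1,Abe2}. Abe, Aldabergenov, Aoki and Ketov \cite{Abe1} also wrote down the contribution of a
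constant superpotential. They discarded it because of its double-exponential growth, remarking that a change
of the function $J$ defined below might remove this growth.

The closest earlier work is ``inflation from SUSY breaking'' \cite{ACIK}, where a chiral multiplet is charged
under a gauged R-symmetry. Away from the symmetric point it has the same field content as our theory.
Aldabergenov, Chatrabhuti and Isono \cite{ACI} found there a family of hilltop models whose potential
approaches (\ref{star}) as the gravitino mass grows. The listed members of that family with $n_s>0.96$ have
$\mg>10^{17}$~GeV. Reheating and superheavy LSP DM in such models were studied in Ref.~\cite{AACI}. The same
multiplet also underlies the no-scale model of Dall'Agata and Zwirner \cite{DZ}, whose potential vanishes.
All these papers start from a chosen K\"ahler potential. To our knowledge, the inverse problem has not been
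solved for this multiplet with broken SUSY.

\section{Vector multiplet with a constant superpotential}

Our construction is based on
\begin{itemize}
\item the Maxwell kinetic term and a constant superpotential $w>0$;
\item the use of the gravitino mass and the D-term, as functions of the canonical inflaton, instead of the
K\"ahler potential;
\item a first-order system for these two functions, whose solutions are kept regular by the no-scale model of
Ref.~\cite{DZ} acting as a barrier.
\end{itemize}

In the notation of Ref.~\cite{WB}, the Lagrangian of the real superfield ${\cal V}$ with gauge coupling $g$ is
\be \label{lag}
{\cal L}=\int d^2\Theta\,2{\cal E}\left\{\frac38(\bar{\cal D}^2-8{\cal R})e^{-\frac23J(g{\cal V})}
+\frac14W^\alpha W_\alpha+w\right\}+{\rm h.c.}
\ee
It is the unitary gauge of standard supergravity with one chiral multiplet $T$ and
\be \label{data}
K=2J(C)~,\quad C=\tfrac12(T+\bar T)~,\qquad W=w~,\qquad f=1~,\qquad \delta T=ig\theta~,
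\ee
where $f$ is the gauge kinetic function and $\theta$ is the gauge parameter. This is the general two-derivative
action of the multiplet, because gauge invariance makes $K+\ln|W|^2$ a function of $C$ and makes the holomorphic
$f$ constant. The fermions are neutral under the shift, so that there is no gauge anomaly \cite{DZ}. The bosonic
terms are \cite{FVP,Abe1}
\begin{align}
e^{-1}{\cal L}&=\frac12R-\frac14F_{\mu\nu}F^{\mu\nu}-\frac12J_{CC}(\partial C)^2
-\frac{g^2}{2}J_{CC}A_\mu A^\mu-V~, \label{bos}\\
V&=\frac{g^2}{2}J_C^2+w^2e^{2J}\left(\frac{2J_C^2}{J_{CC}}-3\right)~, \label{pot}
\end{align}
and the absence of ghosts means $J_{CC}>0$.

The potential (\ref{pot}) is negative wherever $J_C=0$. On an interval with $V\geq0$ we can therefore choose the
sign of $C$ so that $J_C>0$. We introduce the canonical inflaton, the field-dependent gravitino mass and the D-term,
\be
d\vf=\pm\sqrt{J_{CC}}\,dC~,\qquad m=we^J>0~,\qquad D=gJ_C>0~,
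\ee
and denote $d/d\vf$ by a prime. Then $m'=\pm mJ_C/\sqrt{J_{CC}}$ and $D'=\pm g\sqrt{J_{CC}}$, which implies
\be \label{master}
m'D'=mD~,\qquad V=\frac12D^2+2m'^{\,2}-3m^2~,\qquad M_A=|D'|~,
\ee
where $M_A$ is the vector mass. At $D=0$ the second equation would be the familiar expression of a potential
through a real superpotential \cite{Town}. The first equation is the constraint imposed by the gauging.

Conversely, let $m$ and $D$ be any smooth positive functions with $m'D'=mD$, and define
\be \label{recon}
C=g\int\frac{d\vf}{D'}~,\qquad J=\ln\frac{m}{w}~.
\ee
Then $J_C=m'D'/(gm)=D/g$ and $J_{CC}=(D'/g)^2>0$, so that $J_{CC}\,dC^2=d\vf^2$. We thus get a ghost-free theory
(\ref{lag}) with the potential (\ref{master}). The constants $g$ and $w$ merely normalize $C$ and $e^J$.

Equation (\ref{master}) explains the difficulty met in Ref.~\cite{Abe1}. If $V\approx\frac12D^2$ during slow roll,
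then $d\ln m=(D/D')\,d\vf\approx2(V/V')\,d\vf=2\,dN_e$, where $N_e$ counts the e-foldings before the end of
inflation. The gravitino mass grows as $e^{2N_e}$ for every choice of $J$. The F-term must therefore take part in
inflation, and we now show that this is enough.

\medskip
\noindent{\bf (A) Exact embedding.} {\it Let $V$ be any smooth non-negative function on $[\vf_-,\infty)$, where
$\vf_-<0$. Choose any $\mg$ and $y_0$ with
\be \label{thr}
\mg>m_c\equiv\int_{\vf_-}^0e^{-k\vf}\sqrt{V/2}\;d\vf~,\qquad 0<y_0\leq2~.
\ee
Then there is a smooth $J$ with $J_{CC}>0$ for which the canonical inflaton of the theory (\ref{lag}) covers
$[\vf_-,\infty)$, its potential is exactly $V$, and $m(0)=\mg$, $D(0)^2=y_0\mg^2$. SUSY is broken at every point.}
\medskip

To prove this, we take $m$ to be increasing and write (\ref{master}) as
\be \label{ode}
m'=um~,\qquad D'=\frac Du~,\qquad u=\sqrt{\frac32-\frac y4+\frac{V}{2m^2}}~,\qquad y\equiv\frac{D^2}{m^2}~.
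\ee
The right-hand sides are smooth in the open region $m>0$, $D>0$, $u^2>0$. The initial point lies in this region,
since $u(0)\geq1$. A unique solution exists locally, and it continues as long as it stays in a compact subset of
the region. We need three consequences of (\ref{ode}):
\begin{align}
m'&\leq km+\sqrt{V/2}~, \label{mineq}\\
y'&=2y\left(\frac1u-u\right)=\kappa\left(y-2-\frac{2V}{m^2}\right)~,\qquad \kappa\equiv\frac{y}{2u}>0~,
\label{yeq}\\
(u^2)'&=-\frac y2\left(\frac1u-u\right)+\frac{V'}{2m^2}-\frac{uV}{m^2}~. \label{ueq}
\end{align}

On the side $\vf>0$, Eq.~(\ref{yeq}) integrates to
\be \label{yint}
(y-2)\,e^{-I(\vf)}=y_0-2-\int_0^\vf\frac{2V}{m^2}\,\kappa\,e^{-I}\,d\vf~,\qquad I(\vf)=\int_0^\vf\kappa\,d\vf~.
\ee
The right-hand side is not positive, so that $y\leq2$ and hence $u\geq1$. Both $m$ and $D$ increase. The linear
inequality (\ref{mineq}) bounds $m$ on every finite interval, and $D\leq\sqrt2\,m$. Therefore the solution exists
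for all $\vf>0$. The barrier $y=2$ corresponds, at $V=0$, to the model of Ref.~\cite{DZ}.

On the side $\vf<0$, the functions $m$ and $D$ are bounded above by their initial values. Multiplying
(\ref{mineq}) by $e^{-k\vf}$ and integrating from $\vf$ to $0$, we find
\be
m(\vf)\geq e^{k\vf}(\mg-m_c)\geq m_1\equiv e^{k\vf_-}(\mg-m_c)>0~.
\ee
Next, if $u\leq\frac12$, then $y=6-4u^2+2V/m^2\geq5$ and $1/u-u\geq3/(4u)$. Equation (\ref{ueq}) then gives
\be
(u^2)'\leq-\frac{15}{8u}+\frac{1}{2m_1^2}\max_{[\vf_-,0]}|V'|~,
\ee
which is negative for all $u$ below some constant $u_1\in(0,\frac12]$. Moving to the left, $u$ thus increases
whenever it is less than $u_1$, and so $u\geq u_1$ throughout. Finally, $D\geq D(0)e^{\vf/u_1}>0$. The solution
therefore reaches $\vf_-$, and (\ref{recon}) gives $J$. Since $D>0$, SUSY is broken everywhere. This proves (A).

The theory need not end at $\vf_-$. If $V(\vf_-)>0$, we can continue $u$ smoothly to the left so that it
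stays above $u(\vf_-)-\eta$ on an interval of length $\eta$, is bounded there uniformly in $\eta$, and exceeds $k$
beyond it. The first two equations in (\ref{ode}) then define $m$ and $D$ on the whole real line. For small $\eta$
the added part of the potential $V=\frac12D^2+(2u^2-3)m^2$ is positive, and the field space is geodesically
complete.

For the Starobinsky potential we take $\vf_-=-k\ln2$. The substitution $x=e^{-\vf/k}$ gives, at $\Lambda=0$,
\be \label{mcstar}
m_c=\frac34M\int_1^2\sqrt x\,(x-1)\,dx=\frac{1+\sqrt2}{5}\,M\approx0.483\,M~,
\ee
and a positive $\Lambda$ adds at most $1.06\sqrt\Lambda$. Hence, {\it Starobinsky inflation with the observed dark
energy is embedded exactly for every $\mg\geq M/2$.} The de Sitter vacuum has $V''=M^2$, and there is no other
scalar that could be unstable. The vector has no background value and enters (\ref{bos}) quadratically, so that
the linear curvature and tensor perturbations are those of the Starobinsky model.

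The solution takes a simple form when $g$ and $M$ are small compared with $w$. With $t=-2C$ and
$K=-3\ln\Omega(t)$, Eq.~(\ref{pot}) becomes
\be
V=\frac1{\Omega^2}\left(\frac92g^2\Omega_t^2+\frac{3w^2\Omega_{tt}}{\Omega_t^2-\Omega\Omega_{tt}}\right)~.
\ee
The zeroth order is the no-scale model $\Omega=t=e^{-\vf/k}$ \cite{CFKN}. At first order we have
$3w^2\Omega_{tt}=t^2V_S-\frac92g^2$, and thus
\be \label{omega}
\Omega=t-\frac{3g^2}{4w^2}\,t^2+\frac{\Lambda}{36w^2}\,t^4+\frac{M^2}{240w^2}\,t^4\,(5-6t+2t^2)+\ldots~,
\ee
with $\mg\approx w$ and $y_0\approx9g^2/w^2$. The omitted terms are of higher order in $g^2/w^2$, $M^2/w^2$ and
$\Lambda/w^2$, and are supplied by the exact solution of (\ref{ode}).

\section{Phenomenology of the one-multiplet supergravity}

We now place the vacuum at $\vf=0$ and neglect $\Lambda/\mg^2$. We find that
\begin{itemize}
\item the multiplet contains one physical spin-1/2 fermion $\chi$, with
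\be \label{masses}
m_\chi=\frac{2y_0}{6-y_0}\,\mg~,\qquad M_A^2=2\,\mg\,m_\chi~;
\ee
\item by (A), every value $0<m_\chi\leq\mg$ is realized with the same inflaton potential;
\item for $m_\chi\ll\mg$, the decay rate of the vector into $\chi\chi$ is fixed by $M_A$ and $\Mp$;
\item under the two assumptions stated below, the DM abundance determines $m_\chi$ and $M_A$ in terms of $\mg$.
\end{itemize}

To derive (\ref{masses}), we use the standard fermion mass terms (Ref.~\cite{FVP}, Chapters 18 and 19). Let $\zeta$
be the canonically normalized partner of $T$, let $\lambda$ be the gaugino, and let
$F=e^{K/2}\nabla_TW/\sqrt{K_{T\bar T}}$. In a Minkowski vacuum with constant $f$, the spin-1/2 mass matrix after
removal of the mixing with the gravitino is
\be
{\cal M}_{\zeta\zeta}=\frac{e^{K/2}\nabla_T\nabla_TW}{K_{T\bar T}}-\frac{2F^2}{3m}~,\quad
{\cal M}_{\zeta\lambda}=i\sqrt2\left(\frac{\partial_TD}{\sqrt{K_{T\bar T}}}-\frac{FD}{3m}\right)~,\quad
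{\cal M}_{\lambda\lambda}=\frac{D^2}{3m}~.
\ee
For the theory (\ref{data}) we have $u=J_C/\sqrt{J_{CC}}$, $F=\sqrt2\,mu$ and
$u'=1-J_CJ_{CCC}/(2J_{CC}^2)$. The first term of ${\cal M}_{\zeta\zeta}$ equals
$m(1+2u^2-J_CJ_{CCC}/J_{CC}^2)$, so that
\be
{\cal M}_{\zeta\zeta}=m\left(\frac23u^2+2u'-1\right)~,\qquad
{\cal M}_{\zeta\lambda}=iD\left(\frac1u-\frac{2u}3\right)~.
\ee
The vacuum conditions $V=V'=0$ in (\ref{ode}) and (\ref{ueq}) read
\be \label{vac}
4u^2=6-y_0~,\qquad u'=\frac{y_0(u^2-1)}{4u^2}~.
\ee
Substituting them, we get a matrix of rank one,
\be
{\cal M}=\frac{y_0\mg}{3}\,vv^{\rm T}~,\qquad v^{\rm T}=\left(\frac{i\sqrt{y_0}}{2u}\,,\;1\right)~.
\ee
Its null vector is the goldstino. Its non-zero singular value is
$\frac13y_0\mg(1+y_0/4u^2)=2y_0\mg/(6-y_0)$, and the $\zeta$-content of $\chi$ has probability $y_0/6$.
Together with $M_A^2=D^2/u^2=4y_0\mg^2/(6-y_0)$, this gives (\ref{masses}).

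There are two independent checks. At $y_0=2$ we recover $m_\chi=\mg$ and $M_A=\sqrt2\,\mg$ of Ref.~\cite{DZ}.
The numerical spectrum $(\mg,m_\chi,M_A)=(7.51,\,6.15,\,9.61)\cdot10^{11}$~GeV of a different model in
Ref.~\cite{AACI} also obeys the second relation in (\ref{masses}).

We turn to DM in the regime $y_0\ll1$, where $\chi$ is the gaugino and $u^2\approx3/2$. Any relic abundance depends
on the visible sector, about which we assume the following:
\begin{itemize}
\item[(a)] R-parity is conserved, $\mg>M$, and all superpartners of the Standard Model (SM) are heavier than the
gravitino, as is also assumed in Ref.~\cite{Ketov}. The visible scalars stay at the origin during inflation;
\item[(b)] the vector has a kinetic mixing $\epsilon\sim0.1$ with hypercharge \cite{Holdom}. This is a constant
off-diagonal entry of the gauge kinetic matrix, which only rescales $g$ in the inflaton potential.
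\end{itemize}
Then $\chi$ is the LSP, and the inflaton cannot decay into any other superparticle. Kinetically mixed hidden
gauginos have been considered as DM before \cite{IRW}, and we use the known freeze-in mechanism \cite{HJMW}. What
is specific here is that supergravity fixes the coupling and relates the masses. We work at tree level and at
leading order in $\epsilon$ and in the SM couplings.

The vector multiplet itself reheats the Universe. By (\ref{ode}) and (\ref{vac}),
$M_A'/M_A=(1-u')/u=\sqrt{2/3}+{\cal O}(y_0)$. For $M_A\ll M$, the amplitude of the inflaton decay into two
longitudinal vectors is $M^2M_A'/M_A$. The vectors then decay through the kinetic mixing. The two rates are
\be \label{rates}
\Gamma_\vf=\frac{M^3}{48\pi\Mp^2}\approx30~{\rm GeV}~,\qquad
\Gamma_{\rm SM}=\left(10+\frac14\right)\frac{\epsilon^2g_Y^2M_A}{24\pi}~,
\ee
where $10$ is the sum of the squared hypercharges of the SM Weyl fermions and $1/4$ is the Higgs contribution.
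For $\epsilon g_Y=0.04$ and the value $M_A\approx1.7\cdot10^9$~GeV found below,
$\Gamma_{\rm SM}\approx4\cdot10^5$~GeV. The time-dilated decay rate of the primary vectors is
$2M_A\Gamma_{\rm SM}/M\approx40$~GeV, comparable to $\Gamma_\vf$. The reheating temperature is therefore
$T_R\approx0.5\sqrt{\Gamma_\vf\Mp}\approx5\cdot10^9$~GeV, up to a factor of order one, and additional decay channels
can only raise it. At the temperature $T=M_A$ the Hubble rate is about $4$~GeV. Thus radiation dominates by then,
and the vectors are in thermal equilibrium.

The gaugino couples to $A_\mu$ through the gauged K\"ahler connection \cite{FVP},
\be
\nabla_\mu\lambda=\partial_\mu\lambda+\tfrac14\left(K_T\nabla_\mu T-{\rm c.c.}\right)\lambda
=\partial_\mu\lambda-\tfrac i2DA_\mu\lambda~,
\ee
where $\nabla_\mu T=\partial_\mu T-igA_\mu$ and ${\rm Im}\,T=0$. Hence, $\chi$ is a Weyl fermion with the charge
$q=D/2=uM_A/2$, up to a relative correction of order $y_0$. It follows that
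\be \label{gchi}
\Gamma_\chi\equiv\Gamma(A\to\chi\chi)=\frac{q^2M_A}{24\pi}=\frac{M_A^3}{64\pi\Mp^2}~.
\ee
This coupling is far too weak to thermalize $\chi$. Each decay yields two particles and the vector has three
polarizations, so that the Boltzmann equation is
\be
\dot n_\chi+3Hn_\chi=6\int\frac{d^3p}{(2\pi)^3}\,\frac{M_A}{E}\,\frac{\Gamma_\chi}{e^{E/T}-1}
=\frac{3M_A^2\Gamma_\chi T}{\pi^2}\sum_{n\geq1}\frac1nK_1\!\left(\frac{nM_A}{T}\right)~.
\ee
We use $s=2\pi^2g_*T^3/45$, $H=\pi\sqrt{g_*/90}\,T^2/\Mp$, $g_*=106.75$ and
$\int_0^\infty x^3K_1(x)\,dx=3\pi/2$, and obtain
\be \label{yield}
Y\equiv\frac{n_\chi}{s}=\frac{405\sqrt{90}\,\zeta(5)}{4\pi^4g_*^{3/2}}\,\frac{\Gamma_\chi\Mp}{M_A^2}
=4.6\cdot10^{-5}\,\frac{M_A}{\Mp}~.
\ee
More than $90\%$ of this yield is produced at $T<M_A$. It does not depend on $\epsilon$, and it is insensitive to
$T_R$ once $T_R$ exceeds $M_A$ by a factor of a few. With $\Omega_\chi h^2=2.74\cdot10^8\,Ym_\chi/{\rm GeV}$ and
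the mass relation (\ref{masses}), we arrive at
\be \label{omegadm}
\Omega_\chi h^2\approx0.12\left(\frac{m_\chi}{14~{\rm TeV}}\right)^{3/2}
\left(\frac{\mg}{10^{14}~{\rm GeV}}\right)^{1/2}~.
\ee
The observed value $0.12$ \cite{Planck} therefore requires
\be \label{pred}
m_\chi\approx14~{\rm TeV}\left(\frac{10^{14}~{\rm GeV}}{\mg}\right)^{1/3}~,\qquad
M_A\approx1.7\cdot10^9~{\rm GeV}\left(\frac{\mg}{10^{14}~{\rm GeV}}\right)^{1/3}~.
\ee
For $M<\mg\lesssim10^{14}$~GeV the DM mass lies between $14$ and $21$~TeV. The DM is cold, because its initial
momentum is of order $T$. At $\mg=10^{14}$~GeV we have $y_0\approx4\cdot10^{-10}$, which is allowed by (A), and
$Y\approx3\cdot10^{-14}$.

We have only estimated the other sources of $\chi$ by order of magnitude. At the same point and with $T_R$ as above,
\begin{itemize}
\item the primary vectors give $Y\approx3(T_R/M)\,\Gamma_\chi/\Gamma_{\rm SM}\sim10^{-20}$;
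\item the helicity-suppressed decay $\vf\to\chi\chi$ gives $Y\sim(T_R/M)(m_\chi/M)^2\sim10^{-22}$;
\item superparticles produced gravitationally at the end of inflation, when $H\approx M/4$, give
$Y\sim T_RH/(4\Mp^2)\sim10^{-15}$ even if their density is as large as $H^3$.
\end{itemize}
All three are small compared with (\ref{yield}). The catastrophic gravitino production of Ref.~\cite{KLM} needs a
zero of the sound speed $c_s^2=[(p-3m^2)^2+4\dot m^2]/(\rho+3m^2)^2$, where $\rho$ and $p$ are the inflaton energy
density and pressure. It does not occur here, because (\ref{master}) gives
$1-c_s^2=\dot\vf^2D^2/(\rho+3m^2)^2\leq y/6$.

\section{High-scale SUSY and gravitino LSP}

It is natural to ask whether the threshold on $\mg$ and the restriction to a half-line in (A) are artifacts of the
proof, and whether the gravitino can be lighter than $\chi$, as in the scenario of Ref.~\cite{Ketov}. For
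$\Lambda>0$ we need only consider $w\neq0$, because at $w=0$ the derivative $V'=DD'$ cannot vanish at a positive $V$.

\medskip
\noindent{\bf (B) Necessary conditions.} {\it Suppose that a ghost-free theory (\ref{lag}) with $w\neq0$ has the
potential (\ref{star}) on $[\vf_-,\infty)$, where $\vf_-<0$. Then $m$ increases with $\vf$, and
\be \label{nec}
\mg>\frac{1}{1+k|\vf_-|}\int_{\vf_-}^0\sqrt{(V_S-\Lambda)/2}\;d\vf~,\qquad y_0\leq2+\frac{2V_\infty}{\mg^2}~.
\ee}
\medskip

By (\ref{master}), $m'$ and $D'$ never vanish and have the same sign. Assume that they are negative. Then $m$ and $D$
have limits $m_\infty$ and $D_\infty$ on the plateau. With $u=m'/m<0$ we have $(\ln mD)'=u+1/u\leq-2$, so that
$m_\infty D_\infty=0$. Along a sequence of points with $\vf\to\infty$ and $m'\to0$, Eq.~(\ref{master}) gives
$V_\infty=\frac12D_\infty^2-3m_\infty^2$. As $V_\infty>0$, it follows that $m_\infty=0$ and
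$\frac12D_\infty^2=V_\infty$. The integral $\int_0^\infty d\vf/|u|=\ln(D(0)/D_\infty)$ is then finite, so that
$|u|>k$ at some $\vf>0$. At that point $V_S>\frac12D^2>V_\infty$, which contradicts (\ref{star}). Hence, $m$ and $D$
increase and obey (\ref{ode}).

For $\vf<0$ we now have $\frac12D^2<\frac12D(0)^2<3\mg^2+\Lambda$, and (\ref{master}) gives
$2m'^{\,2}>V_S-\Lambda-3\mg^2$. Therefore $m'+k\mg>\sqrt{(V_S-\Lambda)/2}$. Integrating over $[\vf_-,0]$ and using
$m(\vf_-)>0$, we get the first inequality in (\ref{nec}).

For the second one, assume that $c\equiv y_0-2-2V_\infty/\mg^2>0$. For $\vf>0$ we have $V_S/m^2<V_\infty/\mg^2$, so
that (\ref{yeq}) keeps $y$ increasing and $y-2-2V_S/m^2\geq c$. By (\ref{ode}) this implies $u<1$, and hence
$\kappa>1$ and $y'>c$. Then $y$ exceeds $6+2V_\infty/\mg^2$ at a finite $\vf$, where $u^2$ would be negative. This
contradiction completes the proof of (B).

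At $\vf_-=-k\ln2$ the first inequality reads
\be
\mg>\frac{\frac34(1-\ln2)}{1+\frac32\ln2}\,M>0.112\,M\approx3\cdot10^{12}~{\rm GeV}~.
\ee
Thus high-scale SUSY follows from the shape of the potential, and the threshold (\ref{mcstar}) is within a factor of
$4.3$ of the best possible one. The bound (\ref{nec}) diverges as $\vf_-\to-\infty$. No theory (\ref{lag}) with
$w\neq0$ therefore has the potential (\ref{star}) on the whole real line, and the half-line in (A) is necessary.

\medskip
\noindent{\bf (C) Gravitino as the lightest fermion.} {\it If $V$ does not vanish identically for $\vf>0$, then for
every $\mg>m_c$ there is a $\delta>0$ such that (A) also holds for $2<y_0<2+\delta$. By (\ref{masses}), these
theories have $\mg<m_\chi$.}
\medskip

Indeed, at $y_0=2$ Eq.~(\ref{yint}) gives $y(\vf_1)<2$ at some $\vf_1>0$. Solutions depend continuously on the initial
data, so that the same is true for $y_0$ slightly above $2$. The argument for $\vf>0$ in Sec.~3 can then be started
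at $\vf_1$. The argument for $\vf<0$ only needs $u(0)\geq u_1$, and is unchanged.

The gravitino LSP of Ref.~\cite{Ketov} is thus available without the Polonyi field, provided that the visible
superpartners are heavier. By (\ref{nec}), for the Starobinsky potential it comes with a small splitting,
$m_\chi/\mg-1={\cal O}(M^2/\mg^2)$ at large $\mg$. We have not computed the relic abundance in this case.

\section{Conclusion}

One massive vector multiplet in standard supergravity reproduces any smooth non-negative inflaton potential on a
half-line, and the cosmological constant and the SUSY breaking scale are independent of each other. The BI structure,
the alternative FI term and the Polonyi superfield of Ref.~\cite{Ketov} are all dispensable. In comparison with
Ref.~\cite{ACI}, the Starobinsky potential is obtained exactly at a finite gravitino mass, which can be as low as
$1.5\cdot10^{13}$~GeV. With assumptions (a) and (b), the same multiplet reheats the Universe and provides DM with the
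mass (\ref{pred}).

These results have three limitations. First, $J$ is tuned to the potential, and the smallness of $\Lambda$ is not
explained. Second, we have not constructed a visible sector that obeys (a). This is a real restriction, because the
loop-induced gaugino masses found in Ref.~\cite{AACI} are about two orders of magnitude below $\mg$, so that a
stronger mediation of SUSY breaking is needed.

Third, (A), (B) and (C) are classical statements, and radiative corrections are known to matter when the gravitino
mass grows along the plateau \cite{Ellis}. For $y_0\ll1$ we have $m\approx\mg e^{k\vf}$, i.e.\
$m\approx(4N_e/3)^{3/2}\mg\approx600\,\mg$ at horizon exit for $N_e=55$. The one-loop estimate $m^4/16\pi^2$ is then
comparable to $V_S$ already at $\mg\approx M$, so that $J$ has to be retuned beyond tree level. Statement (A) also
covers the $\alpha$-attractor plateaus \cite{alpha}, for which the growth factor is $(4N_e/3\alpha)^{3\sqrt\alpha/2}$.
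At $\alpha=0.01$ and $\mg=10^{14}$~GeV this factor is about $4$, and the same estimate is below $10^{-5}\,V$.

Finally, we comment on deformations of the plateau. The threshold $m_c$ depends only on the potential at $\vf<0$,
while (\ref{masses}) and (\ref{yield}) do not depend on its shape. One can therefore add a near-inflection point to
produce primordial black holes, as proposed in Ref.~\cite{Ketov}, or raise $n_s$ towards the value preferred by the
ACT data \cite{ACT}. As long as the potential stays non-negative and is unchanged near and to the left of the minimum,
the embedding exists for the same range of $\mg$, and the relation (\ref{omegadm}) is the same.

\end{document}
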